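# The variational formula for the time-constant of first-passage percolation: no moment assumptions, and correctors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnan proved a variational formula for the time-constant of first-passage percolation on $\mathbb Z^d$ when the weights are stationary-ergodic and bounded away from $0$ and $\infty$. We prove the formula, with a minimizer, whenever the time-constant exists almost surely and is finite. No moment or mixing assumption is needed. The original test functions suffice for integrable weights and for i.i.d. weights with no moments; in general one must add stationary functions to them. Two examples show that these statements are sharp. We then ask whether the minimum is attained by a corrector. At extreme points of the dual unit ball, the answer is yes for $d=2$ and no in general for $d\ge3$.

# Part I. Variational formula

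## 1. Introduction

### 1.1 Overview

Let $A=\{\pm e_1,\dots,\pm e_d\}$, and let $(V_x)_{x\in\mathbb Z^d}$ be an ergodic measure-preserving action on $(\Omega,\mathcal F,\mathbb P)$. The edge from $x$ to $x+\alpha$, $\alpha\in A$, has weight
$$\tau(x,\alpha,\omega)=\tau(0,\alpha,V_x\omega)\ge0 .$$
Weights are finite except in Theorem 1.2(b). The passage time $T(x,y)$ is the infimum of the total weights of paths from $x$ to $y$, and the time-constant is
$$m(x)=\lim_{n\to\infty}T(nx,0)/n .$$

Krishnan [20] treated this limit as a homogenization problem and obtained a variational formula for bounded weights. Its later extensions assume enough integrability and mixing to give a uniform shape theorem. The time-constant exists under much weaker conditions, and we show that its existence is all that the formula needs.

### 1.2 The Hamiltonian and the formula

Write $\mathcal D\phi(x,\alpha)=\phi(x+\alpha)-\phi(x)$, and put
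$$\mathcal H(\phi,p,x)=\inf\{\lambda>0:\ -\mathcal D\phi(x,\alpha)-p\cdot\alpha\le\lambda\tau(x,\alpha)\ \ \forall\alpha\in A\},$$
$$J(\phi,p)=\operatorname*{ess\,sup}_\omega\mathcal H(\phi,p,0).$$
For positive weights, $\mathcal H$ is the positive part of the Hamiltonian of [20]. The limiting Hamiltonian and its unit ball are
$$\overline H(p)=\inf\{\lambda>0:\ p\cdot x\le\lambda m(x)\ \ \forall x\},\qquad K=\{p:\overline H(p)\le1\}.$$

Let $S$ be the set of functions $\phi:\mathbb Z^d\times\Omega\to\mathbb R$ whose increments are stationary, integrable and of mean zero. The main theorem of [20] says that if $0<a\le\tau\le b<\infty$, then
$$\overline H(p)=\inf_{\phi\in S}J(\phi,p).\tag{1.1}$$

Let $S_b$ consist of the $\phi\in S$ with bounded increments, and define
$$\widehat S=\{\psi+f:\ \psi\in S_b,\ f\text{ finite and stationary}\}.$$
Here $f$ is stationary if $f(x,\omega)=f(0,V_x\omega)$. We will see that $S$ is exactly the set of $\phi\in\widehat S$ with integrable increments.

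### 1.3 Main results

For an event $G$, let $G(\omega)=\{x:V_x\omega\in G\}$. We write $|x|$ for the $\ell^1$ norm.

**Theorem 1.1.** *Suppose there is an event $G$ with $\mathbb P(G)>0$ such that*
$$\limsup_{x\in G(\omega),\ |x|\to\infty}T(x,0)/|x|<\infty\quad\text{a.s.}\tag{L}$$

1. *There is a deterministic, convex, positively homogeneous $m$ such that almost surely $T(x,0)=m(x)+o(|x|)$ along $G'(\omega)$, for events $G'$ of probability arbitrarily close to $1$. In particular, $T(nx,0)/n\to m(x)$ in probability.*
2. *For every $p\in\mathbb R^d$,*
$$\overline H(p)=\min_{\phi\in\widehat S}J(\phi,p).\tag{1.2}$$

*Condition* (L) *holds if $\sup_nT(n\alpha,0)/n<\infty$ a.s. for each $\alpha\in A$. Thus* (1.2) *holds whenever the time-constant exists as a finite almost sure limit.*

If $m>0$ off the origin, every subgradient $q$ of $m$ at a point $x\ne0$ has $\overline H(q)=1$. So the Hamilton–Jacobi equation $\overline H(Dm)=1$ of [20] extends as well.

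**Theorem 1.2.** *Formula* (1.1) *holds, and its infimum is attained, in each of the following cases.*

- (a) *$\mathbb E\,T(\alpha,0)<\infty$ for all $\alpha\in A$. In particular, integrable weights suffice.*
- (b) *$d\ge2$, and the undirected edges carry i.i.d. weights in $[0,\infty]$ with $\mathbb P(\tau<\infty)>p_c(d)$. Here $m$ is the time-constant of Cerf and Théret* [9].

Case (b) includes the chemical distance in supercritical percolation. The next theorem shows that no weaker moment condition can replace integrability in (a), and that existence of $m$ in probability is not enough for (1.2).

**Theorem 1.3.** *There are stationary-ergodic undirected weights in $[1,\infty)$ on $\mathbb Z^2$ of each of the following kinds. In both, $m(x)=2|x|$ and $\overline H(e_1)=1/2$.*

- (a) *Given any $\Phi\ge0$ with $\Phi(t)=o(t)$, the weights satisfy $\mathbb E\Phi(\tau)<\infty$ and $T(x,0)=2|x|+o(|x|)$ a.s., but $\inf_SJ(\phi,e_1)=1$.*
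- (b) *$T(nx,0)/n\to2|x|$ in probability for all $x\in\mathbb Z^2$, but $\inf_{\widehat S}J(\phi,e_1)=1$.*

A *corrector* for $p$ is a $\phi\in\widehat S$ such that almost surely $\mathcal H(\phi,p,x)=\overline H(p)$ for every $x$. It must be defined on $\Omega$ itself. Krishnan [20] asks for a rich class of media in which correctors exist.

**Theorem 1.4.**

- (a) *Let $d=2$. Suppose that the weights are positive, that $m>0$ off the origin, and that*
$$\sup_n\,[T(n\alpha,0)+T(0,n\alpha)]/n<\infty\quad\text{a.s., for each }\alpha\in A.$$
*Then every extreme point of $K$ has a corrector that is a function of the weights. For integrable weights it lies in $S$.*
- (b) *For each $d\ge3$ there are stationary-ergodic undirected weights in $[1,2]$ and an exposed point of $K$ that has no corrector.*

Part (a) covers every planar medium considered in [20]. Extremality cannot be dropped from it (Remark 5.4).

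### 1.4 Background on the time-constant and other formulas

Kingman's theorem [19] gives $m$ under the hypothesis of Theorem 1.2(a). The uniform shape theorem for stationary weights needs roughly $d$ moments (Boivin [7], Björklund [6]). For i.i.d. weights, shape theorems along percolation clusters are due to Garet and Marchand [13] and Cerf and Théret [9].

Formula (1.1) is a discrete version of one by Lions and Souganidis [24], and Krishnan [21] gave it a discrete proof. Georgiou, Rassoul-Agha and Seppäläinen [15] found related formulas for directed models. The most general cocycle formula we know is that of Janjigian, Nurbavliyev and Rassoul-Agha [17]. It allows general steps and positive temperature, which we do not consider. It assumes finite integrable weights and
$$\lim_{\epsilon\to0}\limsup_{n\to\infty}\max_{|x|\le n}\frac1n\sum_{0\le k\le\epsilon n}\tau(x+k\alpha,\alpha)=0\quad\text{a.s.}$$
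This holds for bounded weights, and for finitely dependent weights with more than $d$ moments.

Bates [5] has a different formula for i.i.d. weights, in terms of empirical measures. In Theorem 1.2(b), the value of the infimum could also be deduced from the bounded case and the truncation theorem of Garet, Marchand, Procaccia and Théret [14]. That route does not supply a minimizer.

### 1.5 Background on correctors

Correctors need not exist in stationary media (Lions and Souganidis [23]). They can be built as limits in law on an enlarged probability space; see Damron and Hanson [11], Cardaliaguet and Souganidis [8], and Groathouse, Janjigian and Rassoul-Agha [16]. Theorem 1.4 says that at extreme points the enlargement is unnecessary in the plane, and can be necessary in higher dimensions.

The closest predecessor of Theorem 1.4(a) is the work of Ahlberg and Hoffman [1]. They construct planar Busemann functions from the weights, assuming moments, lattice symmetry, unique geodesics and finite energy. Our proof replaces finite energy by the dichotomy of Chaika and Krishnan [10] between coalescence and bi-infinite paths, together with the Aubry-set construction of Davini and Siconolfi [12]. Comparing two conditionally independent solutions is the Yamada–Watanabe device; see [18] for the corner growth model.

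If $m$ is differentiable off the origin, every boundary point of $K$ is extreme. Differentiability was recently proved for planar Gamma weights [26].

## 2. Setup and notation

A *stationary metric* is a function $\rho(x,y,\omega)\in[0,\infty]$ that vanishes on the diagonal, obeys the triangle inequality, and satisfies $\rho(x+z,y+z,\omega)=\rho(x,y,V_z\omega)$. Symmetry is not required. Statements about random objects hold almost surely, and $c,C$ are constants that may change.

Call $u$ a *subsolution* if $u(x)-u(y)\le T(x,y)$ for all $x,y$. An edge is *tight* if $u(x)-u(x+\alpha)=\tau(x,\alpha)$. A subsolution is a *solution* if a tight edge leaves every vertex.

Thus $J(\phi,p)\le1$ exactly when $p\cdot x+\phi(x)$ is a subsolution. If $\overline H(p)=1$ and the weights are positive, $\phi\in\widehat S$ is a corrector exactly when $p\cdot x+\phi(x)$ is a solution.

We use the following standard facts.

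**Lemma 2.1.**

- (a) *If a stationary metric satisfies $\rho(x,y)\le M|x-y|$, then $\rho(x,0)$ and $\rho(0,-x)$ both equal $m(x)+o(|x|)$, for some convex, positively homogeneous $m$.*
- (b) *If $\psi$ has bounded stationary increments, then $\psi(x)=q\cdot x+o(|x|)$, where $q\cdot\alpha=\mathbb E\mathcal D\psi(0,\alpha)$. Without ergodicity, $q$ is an invariant random vector with this mean.*
- (c) *If $\phi$ has integrable stationary increments, then $\phi(nx)/n\to\mathbb E[\phi(x)-\phi(0)]$. If $\phi$ is itself stationary, its increments have mean zero, with or without ergodicity.*
- (d) *If $\mathbb P(G)>0$, then $\operatorname{dist}(x,G(\omega))=o(|x|)$.*

*Proof.* The radial limits exist by the theorems of Kingman and Birkhoff. They are invariant under all translations, because moving both endpoints by a fixed vector changes the quantity by $o(n)$. In (a) and (b) the Lipschitz bound makes the convergence uniform. For stationary $\phi$, we have $\phi(nx)/n\to0$ in probability, which finishes (c). For (d), apply (b) and (c) to the distance function. ∎

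The next lemma is McShane's extension [25].

**Lemma 2.2.** *Let $\rho$ be a finite stationary metric and $Z$ a nonempty stationary random set. Let $v$ have stationary increments, with $v(x)-v(y)\le\rho(x,y)$ for $x,y\in Z$. Then*
$$u(x)=\inf_{z\in Z}\{\rho(x,z)+v(z)\}$$
*is finite, equals $v$ on $Z$, and satisfies $u(x)-u(y)\le\rho(x,y)$ everywhere. The difference $u-v$ is stationary. If $\rho=T$, a tight edge leaves every $x\notin Z$.*

*Proof.* For fixed $z_0\in Z$ we have $\rho(x,z)+v(z)\ge v(z_0)-\rho(z_0,x)$, so $u$ is finite. The last assertion follows from $T(x,z)=\min_\alpha\{\tau(x,\alpha)+T(x+\alpha,z)\}$ for $x\neq z$. The others are immediate. ∎

## 3. Outline of proof

The plan is to find a stationary set on which $T$ is Lipschitz, solve the variational problem there, and extend the result. This is an ergodic form of Lipschitz truncation in the calculus of variations [4]. The property we need is
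$$T(x,y)\le M|x-y|\qquad\text{for all }x,y\in G(\omega).\tag{3.1}$$

**Proposition 3.1.** *Assume* (L)*, or assume that $\sup_nT(n\alpha,0)/n<\infty$ for each $\alpha$. Then for every $\epsilon>0$,* (3.1) *holds for some $M$ and some $G$ with $\mathbb P(G)>1-\epsilon$.*

Since the weights are finite, (3.1) implies (L). This gives the last assertion of Theorem 1.1.

**Proposition 3.2.** *Let $T$ be a stationary metric, possibly infinite, that satisfies* (3.1) *with $\mathbb P(G)>0$.*

1. *There is a convex, positively homogeneous $m$ such that, for every $g\in G(\omega)$, both $T(x,g)=m(x)+o(|x|)$ and $T(g,x)=m(-x)+o(|x|)$ along $G(\omega)$.*
2. *If $p\cdot x\le m(x)$ for all $x$, there is $\psi\in S_b$ such that $\hat u(x)=p\cdot x+\psi(x)$ satisfies $\hat u(x)-\hat u(y)\le T(x,y)$ on $G(\omega)$.*

We deduce the theorems first, and prove the propositions in Section 4.

*Proof of Theorem 1.1.* Apply Proposition 3.2 to the events of Proposition 3.1. The base point $g$ may be replaced by $0$, since $T(0,g)$ and $T(g,0)$ are finite. Two events of probability greater than $1/2$ give the same $m$, by Lemma 2.1(d) applied to their intersection. This proves part 1.

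Let $\phi=\psi+f\in\widehat S$ and $J(\phi,p)\le\lambda$, with $\lambda>0$. Then
$$p\cdot x+\phi(x)-\phi(0)\le\lambda T(x,0).$$
For large $C$, the stationary set $G(\omega)\cap\{|f|\le C\}$ has positive density. Along it, $\phi(x)=o(|x|)$ and $T(x,0)=m(x)+o(|x|)$. Lemma 2.1(d) now gives $p\cdot x\le\lambda m(x)$ for all $x$. Hence $J(\phi,p)\ge\overline H(p)$.

If $\overline H(p)=\infty$, every $\phi$ is a minimizer. If $\overline H(p)=0$, then $p=0$ and $\phi=0$ is a minimizer. Otherwise scale so that $\overline H(p)=1$. Take $\hat u$ from Proposition 3.2, and extend it from $G(\omega)$ by Lemma 2.2 with $\rho=T$. The result is a subsolution
$$v(x)=p\cdot x+\psi(x)+f(x),\qquad\psi\in S_b,\quad f\text{ stationary},\quad f=0\text{ on }G(\omega).\tag{3.2}$$
So $\psi+f$ is a minimizer. ∎

Next we identify $S$ inside $\widehat S$. By Lemma 2.1(c), a member of $\widehat S$ with integrable increments lies in $S$. Conversely, let $\phi\in S$. Birkhoff's theorem and Proposition 3.1, applied to the weights $|\mathcal D\phi|$, show that $\phi$ is $M$-Lipschitz on some $G(\omega)$. Lemma 2.2 with $\rho=M|x-y|$ gives $\phi=\psi+f$, where $\psi$ has bounded increments and $f$ is stationary. Lemma 2.1(c) then gives $\psi\in S_b$.

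*Proof of Theorem 1.2(a).* Birkhoff's theorem gives $\sup_nT(n\alpha,0)/n<\infty$, so Theorem 1.1 applies. The subsolution (3.2) satisfies $|\mathcal Dv(0,\alpha)|\le T(0,\alpha)+T(\alpha,0)$. The minimizer therefore has integrable increments and lies in $S$. ∎

## 4. Proofs related to the variational formula

### 4.1 A Lipschitz bound on a large set

*Proof of Proposition 3.1.* Assume (L) first. For large $M$, the event
$$G'=G\cap\{T(x,0)\le M|x|\ \ \forall x\in G(\omega)\}$$
has positive probability and satisfies (3.1). Let $G''$ be the event that some $g\in G'(\omega)$ has $|g|+T(0,g)+T(g,0)\le r$. Its probability tends to $1$ as $r\to\infty$. Distinct points $x,y\in G''(\omega)$ satisfy $T(x,y)\le2r+M(|x-y|+2r)$, which is (3.1) with a larger constant.

Now assume the bound along the axes. Let
$$G_0=\{T(n\alpha,0)\le Mn\ \ \forall n\ge1,\ \alpha\in A\}.$$
Let $G_{j+1}$ be the event that $G_j$ occurs and that, for all $i$ and $n$, fewer than $n/4$ of the points $e_i,\dots,ne_i$ lie outside $G_j(\omega)$. The maximal ergodic inequality gives $\mathbb P(G_{j+1}^c)\le(1+4d)\mathbb P(G_j^c)$. So $\mathbb P(G_d)\to1$ as $M\to\infty$.

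We show by induction on $j$ that $T(x,y)\le3M|x-y|$ whenever $x,y\in G_j(\omega)$ differ in at most $j$ coordinates. Suppose $r=|x_i-y_i|>0$. Consider the $r$ integers immediately above $\max(x_i,y_i)$, and substitute one of them for the $i$th coordinate of both points. Fewer than $r/2+r/4$ choices put one of the new points $x',y'$ outside $G_{j-1}(\omega)$. For any other choice,
$$T(x,y)\le T(x,x')+T(x',y')+T(y',y)\le3Mr+3M(|x-y|-r).$$
Here we used $x',y\in G_0(\omega)$ and the induction hypothesis. Thus $G_d$ satisfies (3.1) with constant $3M$. ∎

### 4.2 The problem on the Lipschitz set

*Proof of Proposition 3.2.* Define
$$\rho(x,y)=\min\Big\{M|x-y|,\ \inf_{g,g'\in G(\omega)}\big(M|x-g|+T(g,g')+M|g'-y|\big)\Big\}.$$
By (3.1), a jump between two points of $G(\omega)$ that costs $M$ times their distance can be replaced by their passage time at no extra cost. Hence $\rho$ is a stationary metric, and $\rho=T$ on $G(\omega)\times G(\omega)$. Lemma 2.1(a) gives part 1.

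For part 2, let $\epsilon\in(0,1)$ and put
$$\psi_\epsilon(x)=\sup_y\{p\cdot(y-x)-\rho(y,x)-\epsilon|y-x|\}.$$
This is stationary, and it is finite because $\rho(y,x)\ge p\cdot y-o(|y|)$. By the triangle inequality, $u_\epsilon(x)=p\cdot x+\psi_\epsilon(x)$ satisfies
$$u_\epsilon(x)-u_\epsilon(y)\le\rho(x,y)+\epsilon|x-y|.$$
So the increments of $\psi_\epsilon$ are bounded uniformly in $\epsilon$, and they have mean zero by Lemma 2.1(c).

Along a subsequence $\epsilon\to0$, each $\psi_\epsilon(x)-\psi_\epsilon(0)$ has a weak $L^2$ limit $\psi(x)$. Stationarity of increments, the zero mean and the inequality all survive weak limits. Thus $\psi\in S_b$ and $\hat u(x)-\hat u(y)\le\rho(x,y)$. ∎

### 4.3 Independent weights

*Proof of Theorem 1.2(b).* For large $b$, let $\mathcal C$ be the infinite cluster of edges of weight at most $b$, and let $d_{\mathcal C}$ be its graph distance. We use two estimates for supercritical percolation, in the form stated in [9]. The first is that $\operatorname{dist}(0,\mathcal C)$ has an exponential tail. The second is the Antal–Pisztora bound [3]:
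$$\mathbb P(0,y\in\mathcal C,\ d_{\mathcal C}(0,y)\ge l)\le Ce^{-cl}\qquad\text{for }l\ge C|y|.\tag{4.1}$$

A *hole* is a component of the graph of finite-weight edges after the vertices of $\mathcal C$ are deleted.

**Claim 4.1.** *For large $b$, the diameter of the hole containing the origin has an exponential tail.*

We prove the claim after finishing the theorem. By (4.1) and Borel–Cantelli, the event
$$G=\{0\in\mathcal C,\ \ b\,d_{\mathcal C}(y,0)\le M|y|\ \ \forall y\in\mathcal C\}$$
has positive probability for large $M$. It satisfies (3.1), so Proposition 3.2 applies.

Fix $x\in\mathbb Z^d$. On $G$, Poincaré recurrence gives infinitely many $n$ with $nx\in G(\omega)$. Along these $n$, the regularized passage time of [9] between $0$ and $nx$ equals $T(nx,0)$, so our $m$ is their time-constant. Along the same $n$, Lemma 2.1(c) shows that $\phi\in S$ and $J(\phi,p)\le\lambda$ imply $p\cdot x\le\lambda m(x)$. Hence $J\ge\overline H$ on $S$.

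It remains to construct a minimizer when $\overline H(p)=1$. Take $\hat u$ from Proposition 3.2. The function $u_0(x)=\inf_{g\in G(\omega)}\{T(x,g)+\hat u(g)\}$ is finite and satisfies $|\mathcal Du_0|\le\tau$ on the infinite cluster of finite-weight edges. Define $u$ as follows.

- On $\mathcal C$, let $u=u_0$.
- Suppose a hole is joined by finite-weight edges to a nonempty set $B\subset\mathcal C$. On this hole, let $u$ be $u_0$ truncated to $[\min_Bu_0,\max_Bu_0]$.
- On any other hole, let $u$ be constant, equal to the minimum of $u_0$ over the points of $\mathcal C$ nearest to the hole.

Truncation is $1$-Lipschitz and fixes the values on $B$. So $|\mathcal Du|\le\tau$ on every edge.

Each $u(x)$ lies between values of $u_0$ at points of $\mathcal C$ within a distance $R(x)$ of $x$, where $R$ is stationary with an exponential tail. On $\mathcal C$ we have $|u_0(y)-u_0(y')|\le b\,d_{\mathcal C}(y,y')$. A union bound in (4.1) therefore shows that $\mathcal Du$ is integrable. Since $u-\hat u$ is stationary, $u(x)-p\cdot x$ lies in $S$ and is a minimizer. ∎

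*Proof of Claim 4.1.* Tile $\mathbb Z^d$ by translates of $[-N,N]^d$, and enlarge each block concentrically by a factor $5/4$. Call a block good if, in the enlarged block:

- the finite-weight edges have a unique crossing cluster, and it crosses every sub-box of side at least $N/10$;
- every finite-weight path of diameter at least $N/10$ is connected to that cluster;
- no edge has weight in $(b,\infty)$.

The first two properties have probability tending to $1$ as $N\to\infty$ [3, Section 2]. Choosing $N$ and then $b$, we make a block good with probability as close to $1$ as we wish. Goodness is finitely dependent, so by [22] the good blocks dominate a site percolation of density close to $1$. By the usual Peierls argument, the components of the complement of its infinite cluster have diameters with exponential tails.

Crossing clusters of adjacent good blocks meet. So the crossing cluster of each block in this infinite cluster lies in $\mathcal C$, and a hole that meets such a block cannot leave its enlargement. Every larger hole is covered by one component of the complement. ∎

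# Part II. Correctors and counterexamples

## 5. Correctors in the plane

We prove Theorem 1.4(a). We may take $\Omega$ to be the space of weight configurations. Fix $G$ and $M$ satisfying (3.1), with $\mathbb P(G)>0$, such that also
$$T(0,n\alpha)+T(n\alpha,0)\le Mn\quad\text{on }G,\text{ for all }n\text{ and }\alpha.\tag{5.1}$$
Let $p$ be an extreme point of $K$, and let $v$ be the subsolution (3.2). It is a function of the weights.

**Proposition 5.1.** *On a stationary extension of $\Omega$ there is a solution $u=\hat u+f$ with the following properties. The function $\hat u$ has bounded stationary increments and equals $p\cdot x+o(|x|)$. The function $f$ is stationary and vanishes on $G(\omega)$.*

Let $u,u'$ be two copies that are conditionally independent given the weights. Their joint law is stationary, though perhaps not ergodic. Put $w=u-u'$.

**Proposition 5.2.** *If $w$ is nonconstant with positive probability, then with positive probability there is an infinite path of $v$-tight edges.*

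*Proof of Theorem 1.4(a).* If $w$ is almost surely constant, the conditional law of $\mathcal Du$ is a point mass, so $\mathcal Du$ is a function of the weights. Extend $u$ from $G(\omega)$ by Lemma 2.2 with $\rho=M|x-y|$. This shows that $u(x)-p\cdot x$ belongs to $\widehat S$, so it is a corrector.

Otherwise, let $Z$ be the set of vertices from which an infinite $v$-tight path starts. It is a function of the weights, and it is nonempty by Proposition 5.2 and ergodicity. Extend $v$ from $Z$ by Lemma 2.2 with $\rho=T$. A tight edge leaves each vertex outside $Z$. From a vertex in $Z$, the first edge of an infinite $v$-tight path ends in $Z$, so it remains tight. The extension is thus a solution, and it differs from $v$ by a stationary function. This again gives a corrector.

For integrable weights, the increments of a subsolution are integrable, so the corrector lies in $S$. ∎

### 5.1 A solution on a larger space

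*Proof of Proposition 5.1.* Let $\zeta$ be uniform on $\{1,\dots,N\}^2$ and independent of the weights. Extend $v$ from $\zeta+N\mathbb Z^2$ by Lemma 2.2 with $\rho=T$. We obtain a subsolution $u_N$ such that $u_N-v$ is stationary, and a tight edge leaves a given vertex with probability at least $1-N^{-2}$.

By (3.1), $u_N$ is $M$-Lipschitz on $G(\omega)$. Lemma 2.2 therefore gives $u_N=\hat u_N+f_N$, where $\hat u_N$ is $M$-Lipschitz and $f_N$ is stationary and vanishes on $G(\omega)$. Lemma 2.1(c) gives $\mathbb E\mathcal D\hat u_N(0,\alpha)=p\cdot\alpha$. For any $g\in G(\omega)$,
$$|f_N(0)|\le T(0,g)+T(g,0)+M|g|.$$

The stationary fields $(\tau,\mathbf 1_{G(\omega)},\mathcal D\hat u_N,f_N)$ thus have a subsequential limit in law. The conditions defining a solution are closed, so the limit $u=\hat u+f$ is a solution, with $f=0$ on $G(\omega)$.

By Lemma 2.1(b), $\hat u(x)=\tilde p\cdot x+o(|x|)$ for a random $\tilde p$ with mean $p$. The subsolution inequality on $G(\omega)$ gives $\tilde p\in K$. Since $p$ is extreme, $\tilde p=p$. ∎

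### 5.2 Two different solutions give a tight path

Fix an ordering of $A$, and let $s(x)$ be the end of the first $u$-tight edge out of $x$. The *$u$-ray* from $x$ is $x,s(x),s^2(x),\dots$. Define $u'$-rays in the same way. Rays are self-avoiding because the weights are positive, and two $u$-rays that meet coincide afterwards. Since $u$ and $u'$ are both subsolutions,
$$w\text{ is nonincreasing along }u\text{-rays and nondecreasing along }u'\text{-rays}.\tag{5.2}$$

**Claim 5.3.** *There is a primitive vector $q\in\mathbb Z^2$ such that $q\cdot z\to-\infty$ along every ray.*

*Proof of Proposition 5.2.* Regard rays as curves in $\mathbb R^2$. Let $\Lambda_j=\{y:q\cdot y=-j-\frac12\}$, and let $t$ be a primitive lattice vector parallel to these lines. A *$u$-exit* of $\Lambda_j$ is an edge by which a $u$-ray crosses $\Lambda_j$ for the last time. Define $u'$-exits likewise.

We order exits by their crossing points, and evaluate functions at an exit by evaluating them at its head. The *curve* of an exit is its ray from the crossing point on. The curve is unbounded and stays on one side of the line. The Jordan curve theorem gives:

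> (P) If $a<b<c$ are exits and the curves of $a$ and $c$ meet, then the curve of $b$ meets one of them.

**Step 1. With positive probability, two $u$-exits of $\Lambda_0$ have disjoint curves.**

Suppose $w(x)<w(y)$. By (5.2), for large $j$ the $u$-ray from $x$ and the $u'$-ray from $y$ have exits $a,b$ of $\Lambda_j$ with $w(a)<w(b)$. Hence, for some $r$ and a suitable orientation of the lines, the following event has positive probability. Within distance $r$ of the origin, $\Lambda_0$ has a $u$-exit $a$ and a $u'$-exit $b>a$ with
$$w(b)\ge w(a)+1/r,\qquad|f(a)-f'(a)|\le r .$$

On this event, the ergodic theorem for translation by $t$ yields such pairs $a_1<b_1<a_2<b_2<\cdots$, with $a_i$ at distance $O(i)$ from the origin. In particular $w(a_i)=o(i)$.

Suppose the curves of $a_i$ and $a_{i+1}$ meet. By (5.2), the curve of $b_i$ avoids that of $a_i$. By (P), it meets that of $a_{i+1}$. Using (5.2) again,
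$$w(a_{i+1})\ge w(b_i)\ge w(a_i)+1/r.$$
This cannot hold for all $i$.

**Step 2. The set $Y=\bigcap_ns^n(\mathbb Z^2)$ contains the origin with positive probability.** This step and the measure-preserving map in Step 3 follow Chaika and Krishnan [10].

Call two $u$-exits of $\Lambda_0$ equivalent if their curves meet. By (P), the classes are intervals. By Step 1, the expected number $\theta$ of last elements of classes, per period $t$, is positive.

These last elements have disjoint curves. Following the curves to their exits of $\Lambda_j$ is therefore an injection that commutes with translation by $t$. By mass transport, its image also has expected size $\theta$ per period.

Given $n$, the heads of the image exits lie in $s^n(\mathbb Z^2)$ once $j$ is large. One period of $\Lambda_j$ is crossed by $|q|$ edges. Hence $\mathbb P(0\in s^n(\mathbb Z^2))\ge\theta/|q|$ for all $n$, and these events decrease.

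**Step 3. Rays from $Y$ are $v$-tight.**

The map $s$ sends $Y$ into $Y$. It is onto, because a vertex has finitely many neighbors. By mass transport, the expected number of preimages of the origin in $Y$ equals $\mathbb P(0\in Y)$, so $s$ is a bijection of $Y$. Consequently, translation by $s(0)$ preserves $\mathbb P(\,\cdot\mid0\in Y)$.

Consider
$$\kappa(x)=(u-v)(x)-(u-v)(s(x))=\tau(x,s(x)-x)-\big(v(x)-v(s(x))\big)\ge0.$$
Its sum along the first $n$ steps of the ray from $0$ is $(u-v)(0)-(u-v)(s^n(0))$. Now $u-v$ is a sublinear function plus a stationary one, and $|s^n(0)|\le n$. So this sum, divided by $n$, tends to $0$ in probability given $0\in Y$. The ergodic theorem forces $\kappa=0$ on $Y$. ∎

*Proof of Claim 5.3.* Let $z$ be a distant point on the $u$-ray from $x$. By Lemma 2.1(d), there are $g_1,g_2\in G(\omega)$ within distance $o(|z|)$ of $z$ such that $z$ lies in the rectangle with opposite corners $g_1,g_2$. The ray meets the boundary of this rectangle at some $z'$. This point is on an axis-parallel line through some $g\in\{g_1,g_2\}$, so (5.1) gives $T(g,z')+T(z',g)=o(|z|)$.

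The ray is tight, so $u(x)-u(z')=T(x,z')$. Therefore
$$u(x)-u(g)\ge T(x,z')-T(g,z')\ge T(x,g)-o(|z|).$$
By Propositions 3.2 and 5.1, this says $-p\cdot z\ge m(-z)-o(|z|)$. Since $m(-z)\ge c|z|$, any primitive $q$ whose direction is close enough to that of $p$ will do. The same $q$ works for $u'$. ∎

**Remark 5.4.** Let vertical edges have weight $1$. Let horizontal weights be constant on each row, independent between rows, and uniform on $[1,2]$. Then $K=[-1,1]^2$, and every $\phi\in S$ is constant on rows. For the non-extreme point $p=e_1$, no horizontal edge can be tight. A corrector would therefore decrease at unit rate along a vertical ray, which is impossible in $S$.

## 6. A medium without a corrector

We prove Theorem 1.4(b). The medium contains two interleaved trees of cheap edges. A corrector must either choose one of them or balance the two, and we show that neither can be done measurably.

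### 6.1 Reduction to a triangular lattice

Define a linear map $\pi:\mathbb Z^d\to\mathbb Z^2$ by
$$\pi e_1=(1,0),\qquad\pi e_2=(0,1),\qquad\pi e_i=(-1,-1)\quad(i\ge3).$$
Edges project to the edges of a triangular lattice. We will give that lattice undirected weights $\eta\in(0,1]$, stationary and ergodic under $\mathbb Z^2$. Let $\mathbb Z^d$ act through $\pi$, and set $\tau=1+\eta\circ\pi$. Take $p=-(1,\dots,1)$.

The *cost* of a step $\alpha$ is $\tau+p\cdot\alpha$. It equals $\eta$ for the *forward* steps $\pi e_i$, and $2+\eta$ for their reversals.

Let $\phi\in S$ and $t\in\ker\pi$. Since $V_t$ is the identity, $\phi(x+t)-\phi(x)$ does not depend on $x$. It is thus invariant with mean zero, and so it vanishes. Hence $\phi$ is a function on $\mathbb Z^2$. Once we know that $\overline H(p)=1$, a corrector is a function with
$$\phi(y)=\min_{y'\sim y}\{\operatorname{cost}(y,y')+\phi(y')\},\qquad\phi(y)=o(|y|).\tag{6.1}$$

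### 6.2 The medium

We define rectangles of lattice points, called *cells*, each with two *rails*. A $0$-cell is a $2\times2$ square, which serves as both of its rails.

For even $k$, build a $(k+1)$-cell as follows.

1. Place two $k$-cells, its *children*, one directly above the other, with $k+1$ rows between them.
2. On each side, leave a margin of $k+1$ columns and then add two more columns. These pairs of columns are rail 1 (left) and rail 2 (right).
3. Prolong the horizontal rails of the children through the margins until they touch the new rails. In the first (lower) child, rail $i$ is prolonged to rail $i$. In the second child, rail $i$ is prolonged to rail $3-i$.

For odd $k$, do the same with the coordinates exchanged.

A prolonged rail of a $k$-cell is a *wire* of level $k$. A $0$-cell has a single wire, called a *leaf*, which touches both rails of its parent. Every wire is a rectangle of width two, so any two of its points are joined by forward steps inside it. Where two wires touch, there are forward steps between them in both directions.

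Let $\delta=1/12$, and define $\eta$ as follows.

- Edges inside a wire of level $k$ have weight $\epsilon_k>0$. We take $\epsilon_k$ so small that any two points of the wire are joined inside it at cost at most $2^{-k-2}\delta$.
- The edges joining the prolongation of rail $i$ to the wire it touches have weight $(i+1)\delta$. We call this a *toll*.
- All other edges have weight $1$.

Let $a_k$ be the number of sites in a $k$-cell. Both sides of a cell at least double every two levels, so $a_{k+1}/(2a_k)=1+O(k2^{-k/2})$. Hence $2^{-k}a_k$ increases to a finite limit $a$, and both sides are of order $2^{k/2}$.

Let $\Omega$ be the set of placements of an infinite nested sequence of cells in $\mathbb Z^2$. Because of the margins, such a sequence exhausts the plane. Give $\Omega$ the usual cutting-and-stacking measure, under which:

- the origin occupies a given site of a $k$-cell $Q_k$ with probability $2^{-k}/a$;
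- given this, the signs $\xi_j$, $j\ge k$, are independent and fair, where $\xi_j=+1$ means that $Q_j$ is the first child of $Q_{j+1}$.

This is a stationary probability measure, and it is ergodic by Kolmogorov's zero–one law.

Join two wires when they touch. The resulting graph consists of two trees glued along their leaves. Each tree contains exactly one wire of every cell of positive level.

A *ray* of a solution of (6.1) is an infinite path that attains the minimum at each step. Rays are self-avoiding, and their finite pieces have minimal cost.

**Claim 6.1.** *Any two points on wires belonging to a $k$-cell or its descendants are joined at cost at most $(9k+2)\delta$. A ray of a solution of* (6.1) *that starts in a leaf stays on the wires and ascends one of the two trees, level by level.*

### 6.3 Proof of Theorem 1.4(b)

**The point $p$ is exposed.** Since $\tau\ge1$, we have $p\in K$. The vectors $t_i=e_1+e_2+e_i$, $i\ge3$, span $\ker\pi$. Circling a triangle in a wire of level $k$ shows that $m(-t_i)\le3+3\epsilon_k$ for all $k$. Thus
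$$-q\cdot t_i\le3=-p\cdot t_i\qquad\text{for all }q\in K.$$
So $p$ maximizes $q\mapsto-q\cdot\sum_it_i$ over $K$, and $\overline H(p)=1$. Any maximizer $q$ satisfies $(q-p)\cdot x=r\cdot\pi x$ for some $r\in\mathbb R^2$.

Let $\psi\in S$ be a minimizer in (1.1) for such a $q$. Along any path, $r\cdot y+\psi(y)$ decreases by at most the cost. By Claim 6.1, it varies by $O(k)$ over the four corners of $Q_k$. Since $\psi$ is sublinear and the sides of $Q_k$ are of order $2^{k/2}$, we get $r=0$.

**There is no corrector.** The weights are bounded, so a corrector would lie in $S$ and satisfy (6.1). Call a tree *used* if some ray from a leaf ascends it. The number of used trees is invariant, so it is almost surely one or almost surely two.

Condition on the origin being the lower left corner of a $0$-cell. The configuration is then determined by the fair signs $\xi_0,\xi_1,\dots$. Changing $\xi_0,\dots,\xi_{k-1}$ merely translates it, carrying $Q_k$ along.

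*Suppose one tree is used.* For $k\ge1$, let $\sigma_k=+1$ if that tree contains wire 1 of $Q_k$, and $\sigma_k=-1$ otherwise. Then $\sigma_k$ is a function of $(\xi_j)_{j\ge k}$, and $\sigma_k=\xi_k\sigma_{k+1}$. It follows that
$$\mathbb E[\sigma_1\mid\xi_1,\dots,\xi_{k-1}]=\xi_1\cdots\xi_{k-1}\,\mathbb E[\xi_k]\,\mathbb E[\sigma_{k+1}]=0$$
for all $k$. Martingale convergence gives $\sigma_1=0$, which is absurd.

*Suppose both trees are used.* Let $h_k^i$ be the sum of the tolls on the ascent from the leaf at the origin to wire $i$ of $Q_k$. Let $\phi_k^i$ be the minimum of $\phi$ on that wire.

Each tree contains a ray, which eventually passes through the same wires as the ascent from the origin in that tree. Along the ray, $\phi$ decreases by the tolls paid, up to a total error of $\delta/2$. Also, $\phi$ varies by at most $\delta$ on each wire. So $h_k^i+\phi_k^i$ is bounded in $k$ for both $i$, and
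$$\Delta_k=(\phi_k^1-\phi_k^2)+(h_k^1-h_k^2)$$
satisfies $\sup_k|\Delta_k|<\infty$ almost surely.

The first bracket depends only on $(\xi_j)_{j\ge k}$. The second is
$$h_k^1-h_k^2=-\delta\sum_{j<k}\xi_j\xi_{j+1}\cdots\xi_{k-1},$$
which is $\delta$ times a sum of $k$ independent fair signs, and is independent of the first. Hence $\mathbb P(|\Delta_k|\le C)\to0$ for every $C$, a contradiction. ∎

*Proof of Claim 6.1.* Let $z,z'$ lie on wires of a $k$-cell $Q$ or its descendants. From $z$, ascend to a wire of $Q$, descend to a leaf below $z'$, and ascend to $z'$. This pays at most $3k$ tolls, and at most $3\delta/2$ inside wires. The first assertion follows.

Suppose the two wires are distinct and do not touch, and take $Q$ minimal, so that $k\ge1$. The wires are then separated by a margin of $Q$ or by the gap between its children. Hence
$$|z-z'|_\infty>k>(9k+2)\delta .$$
If instead the wires coincide or touch, $z$ and $z'$ are joined at cost less than $1$.

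Call a step *cheap* if it is a forward step inside a wire or across a toll. Any other step costs at least $1$ and has $\ell^\infty$ length $1$. So a run of such steps between two wire points never has minimal cost. An infinite run would contradict $\phi(y)=o(|y|)$. Thus a ray from a leaf uses only cheap steps.

Leaving a wire and returning to it costs at least $4\delta$, so the ray never revisits a wire. Suppose it first turns downward at level $k\ge1$, in a cell $Q$. It must continue down to a leaf. Being infinite, it must later reach a wire of $Q$ again, by which time it has paid at least $6k\delta$. That wire could have been reached directly from the starting point at cost at most $3k\delta+\delta/2$. This contradicts minimality. ∎

## 7. The hypotheses are sharp

We prove Theorem 1.3. Both examples use fast lanes at widely separated scales, an idea familiar from [2]. Each is described by nested periodic patterns. We make it stationary and ergodic by a shift that is uniform modulo every period; that is, $\Omega$ is the corresponding odometer.

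### 7.1 Below the first moment

*Proof of Theorem 1.3(a).* Put $\ell_0=L_0=1$. Choose integers $n_k\ge4^k$ so that $\ell_k=kn_k$ is an even multiple of $L_{k-1}$ and $\Phi(4\ell_k)\le4^{-k}\ell_k$, and let $L_k=n_k\ell_k$.

The *$k$-strips* are the horizontal strips at heights $[0,\ell_k]+L_k\mathbb Z$. Each is tiled by squares of the $\ell_k$-grid. Discard every strip that lies in a strip of higher level. A strip is kept with probability at least $1/2$, and the kept strips have disjoint interiors.

In a kept square $[0,\ell]^2$, assign weights as follows.

- On each row $0<y<\ell$, horizontal edges have weight $1$, except for one edge of weight $4\ell$. This is the rightmost edge if $y$ is even, and the leftmost if $y$ is odd.
- Vertical edges in the columns $0<x<\ell$ have weight $4\ell$.

All other edges have weight $2$. Then $\mathbb E\Phi(\tau)\le C+\sum_k\Phi(4\ell_k)/n_k<\infty$.

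*The shape.* An excursion into a square either returns to its starting point or uses an edge of weight $4\ell$. Hence $T(x,y)\ge2|x-y|$ if neither point is interior to a square.

Let $k$ be the highest level of a strip within distance $2|x|$ of the origin. By Borel–Cantelli, the $j$-strips are at distance more than $j\ell_j$ from the origin for all large $j$. So $\ell_k=o(|x|)$.

An interior point of a square reaches its boundary along its row, at cost at most the side length. A non-interior point on the $\ell_j$-grid lines reaches a non-interior point on the $\ell_{j+1}$-grid lines at cost at most $2\ell_{j+1}$. Thus $0$ and $x$ reach the $\ell_k$-grid at cost $O(\ell_k)$. In the region considered, the lines of that grid have weight $2$. It follows that $T(x,0)=2|x|+O(\ell_k)$.

*The infimum.* Clearly $J(0,e_1)=1$. Suppose $\phi\in S$ and $J(\phi,e_1)\le\lambda<1$. Put $u(x,y)=x+\phi(x,y)$, so that $|\mathcal Du|\le\lambda\tau$.

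In a kept square, take an even $y$ with $0<y<\ell-1$. Follow row $y$ to the left side and row $y+1$ to the right side. For $0<x<\ell$ this gives
$$u(x,y+1)-u(x,y)\ge u(\ell,y)-u(0,y)-\lambda\ell-2.$$
By Lemma 2.1(c), the average of $u(\ell,y)-u(0,y)$ over the squares of the strip is $\ell$. For large $k$, the average of $|\mathcal Du(\cdot,e_2)|$ along such a row is therefore at least $\frac12((1-\lambda)\ell_k-2)$. These rows have density at least $1/(8n_k)$. By Birkhoff's theorem along rows,
$$\mathbb E|\mathcal Du(0,e_2)|\ge\frac{(1-\lambda)\ell_k-2}{16n_k}\longrightarrow\infty .$$
This contradicts $\phi\in S$. ∎

### 7.2 Convergence in probability

*Proof of Theorem 1.3(b).* Let $s_1=1$, and define
$$\ell_k=(k+1)s_k,\qquad P_k=(k+1)\ell_k,\qquad s_{k+1}=(k+1)P_k.$$
The *$k$-slabs* are the intervals $\{0,\dots,\ell_k-1\}+P_k\mathbb Z$. Call the last point of a slab its *toll*.

Define functions $w_k$ on $\mathbb Z$, starting from $w_0=2$. Let $w_k=\ell_k+1$ at the tolls of $k$-slabs, $w_k=1$ on the rest of the $k$-slabs, and $w_k=w_{k-1}$ elsewhere. By induction, $w_k-2$ sums to zero over each period, and its sum over any interval has absolute value at most $\ell_k$.

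The *level* $j(y)$ of row $y$ is the largest $j$ with $s_j\mid y$. Give the edge from $(t,y)$ to $(t+1,y)$ the weight $\sup_{i\ge j(y)}w_i(t)$. Give vertical edges weight $2$. Levels and weights are finite by Borel–Cantelli.

*The time-constant.* Fix $x\neq0$. For large $n$, choose $k$ with
$$\sqrt k\,\ell_k\le n<\sqrt{k+1}\,\ell_{k+1}.$$
Let $I$ be the range of columns between $0$ and $nx$. With probability $1-O(k^{-1/2})$, the following all hold:

- $I$ meets no $(k+1)$-slab;
- $I$ contains no toll of level above $k+1$;
- no row of level above $k+1$ lies within distance $4n|x|$ of the origin.

On this event, the rows within that distance have weights at least $w_{k+1}=w_k$ on $I$, with equality for rows of level at least $k$. Rows of the latter kind occur with spacing $s_k$. Hence
$$T(nx,0)=2n|x|+O(\ell_k)=2n|x|+O(n/\sqrt k).$$

*The infimum.* Again $J(0,e_1)=1$. Let $\phi=\psi+f\in\widehat S$ and $J(\phi,e_1)\le\lambda$. The events that the column of the origin lies in a $k$-slab are independent, with probabilities $1/(k+1)$. So infinitely many of them occur.

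For such a $k$, choose the sign so that $\pm(\ell_k/4)e_1$ points toward the farther end of the slab. By Lemma 2.1(d), for a fixed large $C$ there is a point $g$ within distance $o(\ell_k)$ of it with $|f(g)|\le C$. Inside the slab, rows of level at least $k$ have weight $1$. Since $s_k=o(\ell_k)$,
$$\ell_k/4-o(\ell_k)\le|e_1\cdot g+\phi(g)-\phi(0)|\le\lambda T(g,0)\le\lambda\ell_k/4+o(\ell_k).$$
Thus $\lambda\ge1$. ∎

## 8. Future work

1. The medium of Section 6 is strongly dependent. We do not know whether i.i.d. weights in $d\ge3$ have correctors that are functions of the weights.
2. It would be useful to have a criterion for the existence of planar correctors at non-extreme points.
3. Section 4 uses little besides the triangle inequality. It may be possible to weaken the assumptions of [17] at positive temperature in the same way.
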